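\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Berg}[1]{\underline{\Delta}_{#1}}
\newcommand{\Cone}{\operatorname{Cone}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof that augmented Bergman complexes are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bullock, Kelley, Reiner, Ren, Shemy, Shen, Sun, Tao and Zhang found two families of shellings for the augmented Bergman complex of a matroid. We obtain both families, with their restriction faces, from one short argument. The facets through a given face are sorted by an interval of flats. One family first meets the face at the bottom of this interval, and the other at the top.
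\end{abstract}

\maketitle

\section{Introduction}

A {\it matroid} $M$ of rank $r$ on a finite set $E$ carries two classical simplicial complexes:
\begin{itemize}
\item the complex $\cI(M)$ of its {\it independent sets}, and
\item the {\it Bergman complex} $\Berg{M}$, whose faces are the chains of flats strictly between the least flat $\overline{\varnothing}$ and $E$.
\end{itemize}
Both have been known since 1980 to be {\it shellable} \cite{PB,Garsia,Bj80}. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} combined them as follows.

\medskip
\noindent
{\bf Definition.}
The {\it augmented Bergman complex} $\Delta_M$ has the faces
$$
\{y_j : j \in J\} \cup \{x_{G_1},\ldots,x_{G_\ell}\},
$$
where $J$ is independent, $\ell \geq 0$, and the $G_i$ are flats with $J \subseteq G_1 \subsetneq \cdots \subsetneq G_\ell \subsetneq E$.

\medskip
The faces with $\ell=0$ form $\cI(M)$. Those with $J=\varnothing$ form the cone $\Cone(\Berg{M})$ with apex $x_{\overline{\varnothing}}$. Our purpose is to give a simpler proof of the main theorem of Bullock, Kelley, Reiner, Ren, Shemy, Shen, Sun, Tao and Zhang \cite[Thm.~1.1]{BKR}.

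\begin{theorem}
\label{main-theorem}
For every matroid $M$, the complex $\Delta_M$ is shellable. Its shellings include
\begin{itemize}
\item[(i)] all flag-to-basis orders, which begin with the facets of $\Cone(\Berg{M})$ and end with those of $\cI(M)$;
\item[(ii)] all basis-to-flag orders, which begin with the facets of $\cI(M)$ and end with those of $\Cone(\Berg{M})$.
\end{itemize}
\end{theorem}

The two families, given in Definition~\ref{orders-definition}, contain every order treated in \cite{BKR}. The proof there takes the families one at a time. It compares two arbitrary facets and constructs a third by an exchange, in five cases altogether. A further case analysis then finds the homology facets.

The proof in Section~\ref{proof-section} instead fixes one face and asks which facet is the first to contain it. The answer is an endpoint of an interval of flats, followed by two independent choices. This treats both families together, with no exchanges or induction. Like \cite{BKR}, it starts from the two classical shellings; Section~\ref{classical-section} proves those too, so that the theorem rests only on elementary matroid theory. The argument also displays the restriction faces, from which Section~\ref{corollary-section} reads off the following result, \cite[Cor.~1.2]{BKR}. Here $T$ denotes the {\it Tutte polynomial}.

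\begin{cor}
\label{homotopy-corollary}
The complex $\Delta_M$ has the homotopy type of a wedge of $\beta$ spheres of dimension $r-1$, where
$$
\beta=\#\{\text{bases of }M\}=\sum_{\text{flats }F} T_{M|_F}(0,1)\, T_{M/F}(1,0).
$$
\end{cor}

Several other results imply that $\Delta_M$ is shellable. Jeffs \cite{Jeffs} proved that it is vertex decomposable, and extended the flag-to-basis shellings to closure operators. It is also a nested set complex of a matroid. Coron, Ferroni and Li \cite{CFL} showed that all such complexes are vertex decomposable, and Backman, Dorpalen-Barry, Nathanson, Partida and Prime \cite{BDNPP} shelled them using the geometry of normal complexes. These results go beyond ours in other directions, although vertex decomposability and shellability do not in themselves prescribe the first and last facets.

The ingredients used here have earlier sources. The orders come from \cite{BKR}, where the restriction faces of the second family are also computed once it is known to be a shelling. The shelling criterion in Lemma~\ref{criterion-lemma} is standard. Athanasiadis and Ferroni \cite[\S 2.4]{AF} enumerate the faces of $\Delta_M$ by grouping them according to $J$ or to $G_1$, which correspond to the two ends of our interval. Our contribution is to deduce both shellings directly from this interval.

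\begin{example}
Let $M$ be uniform of rank $2$ on $\{1,2,3\}$. The table shows one order of each kind. Under each facet is its {\it restriction face}, the smallest of its faces that lies in no earlier facet.
$$
\begin{array}{l|ccc|ccc|ccc}
\text{flag-to-basis} & x_\varnothing x_1 & x_\varnothing x_2 & x_\varnothing x_3 & y_1x_1 & y_2x_2 & y_3x_3 & y_1y_2 & y_1y_3 & y_2y_3\\
 & \varnothing & x_2 & x_3 & y_1 & y_2 & y_3 & y_1y_2 & y_1y_3 & y_2y_3\\ \hline
\text{basis-to-flag} & y_1y_2 & y_1y_3 & y_2y_3 & y_1x_1 & y_2x_2 & y_3x_3 & x_\varnothing x_1 & x_\varnothing x_2 & x_\varnothing x_3\\
 & \varnothing & y_3 & y_2y_3 & x_1 & x_2 & x_3 & x_\varnothing & x_\varnothing x_2 & x_\varnothing x_3
\end{array}
$$
In each order three facets equal their restriction faces, so $\beta=3$.
\end{example}

\section{Background}

\subsection{Matroids}
Our reference is Oxley \cite{Oxley}. Write $\overline{A}$ for the closure of $A \subseteq E$ and $r(A)$ for its rank. The lattice of flats is graded by rank. For a flat $F$, put
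$$
\cB(F):=\{\text{independent sets } I \text{ with } \overline{I}=F\},
\qquad
\cC(F):=\{\text{maximal chains of flats from } F \text{ to } E\}.
$$
Members of $\cB(F)$ have $r(F)$ elements, and every independent subset of $F$ extends to one. Members of $\cC(F)$ have $r-r(F)+1$ elements, and every chain in the interval $[F,E]$ extends to one.

\subsection{Shellability}
Totally order the facets of a pure simplicial complex. Call a face $\tau$ of a facet $\phi$ {\it new in} $\phi$ if $\phi$ is the first facet containing $\tau$, and {\it old} otherwise. The order is a {\it shelling} if, for each facet after the first, the old faces form a complex generated by faces of codimension one. We use this definition in the following well-known form; see \cite[\S 7.2]{Bj92} or \cite[\S 2]{BW}.

\begin{lemma}
\label{criterion-lemma}
The order is a shelling if and only if each facet $\phi$ has a face $R(\phi)$, its restriction face, such that
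$$
\tau \text{ is new in } \phi \iff \tau \supseteq R(\phi) \qquad \text{for all } \tau \subseteq \phi.
$$
\end{lemma}

\begin{proof}
The displayed condition says that the old faces of $\phi$ are exactly the subsets of the codimension one faces $\phi \setminus \{v\}$ with $v \in R(\phi)$. For the first facet it holds with $R(\phi)=\varnothing$.
\end{proof}

\subsection{Shellings of bases and of chains}
The sets $\cB(F)$ and $\cC(F)$ are the facets of $\cI(M|_F)$ and of the order complex of $[F,E]$. The next lemma is the classical input; see \cite{PB,Garsia,Bj80} or Section~\ref{classical-section}.

\begin{lemma}
\label{classical-lemma}
For every flat $F$, both $\cB(F)$ and $\cC(F)$ have shelling orders.
\end{lemma}

Fix {\it any} such orders, all denoted $<$, and write $R(I)$ and $R(C)$ for their restriction faces. The flats $F$ and $E$ belong to every $C \in \cC(F)$, so they have no effect on which faces are new, and neither lies in $R(C)$. In particular, for $F \neq E$, a shelling of $\cC(F)$ is the same as a shelling of $\Berg{M/F}$.

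\section{Proof of Theorem~\ref{main-theorem}}
\label{proof-section}

\subsection{Facets and their orders}
Adjoin $E$ to the chain of flats in each face of $\Delta_M$, without giving it a vertex. A face is then a pair $(J,D)$, where $J$ is independent, $D$ is a chain of flats ending at $E$, and $J \subseteq \min D$. Containment of faces is containment in both coordinates.

For each flat $F$, a pair $(I,C) \in \cB(F) \times \cC(F)$ is a face with $r$ vertices. Every face $(J,D)$ lies in such a pair, with $F=\min D$. So these pairs are the facets, and $\Delta_M$ is pure. Call $F=\overline{I}=\min C$ the {\it pivot} of the facet $(I,C)$.

\begin{definition}
\label{orders-definition}
Consider two conditions on a total order $\prec$ of the facets:
\begin{itemize}
\item[(a)] $(I,C) \prec (I,C')$ whenever $C<C'$;
\item[(b)] $(I,C) \prec (I',C)$ whenever $I<I'$.
\end{itemize}
The order is {\it flag-to-basis} if the rank of the pivot weakly increases along it and (a) holds. It is {\it basis-to-flag} if the rank of the pivot weakly decreases along it and both (a) and (b) hold.
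\end{definition}

Such orders exist: sort by the rank of the pivot, then by the pivot in any way, then by $C$, then by $I$. They begin and end as Theorem~\ref{main-theorem} asserts, because the facets of $\Cone(\Berg{M})$ are those with pivot of rank $0$, and the facets of $\cI(M)$ are those with pivot of rank $r$. Since the pivot has rank $\#I$, the first family is that of \cite[Def.~3.1]{BKR}, and the second contains that of \cite[Def.~3.2]{BKR}.

\subsection{The first facet containing a face}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Fix a face $(J,D)$. A facet containing it is obtained by choosing a pivot $F$ in the interval
$$
\overline{J} \subseteq F \subseteq \min D,
$$
and then, independently, a set $I \supseteq J$ in $\cB(F)$ and a chain $C \supseteq D$ in $\cC(F)$. Every flat in the interval admits such choices. Hence the first facet containing $(J,D)$ has as its pivot the bottom $\overline{J}$ in a flag-to-basis order, and the top $\min D$ in a basis-to-flag order. With that pivot, it uses the first available $C$, by (a). It also uses the first available $I$: at the bottom only $I=J$ is available, and at the top (b) applies.

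Now fix a facet $(I,C)$ with pivot $F$. By the previous paragraph and Lemma~\ref{criterion-lemma}, its face $(J,D)$ is new exactly when $F$ is the appropriate end of $[\overline{J},\min D]$, and $J \supseteq R(I)$, and $D \supseteq R(C)$. But $F=\overline{J}$ means $J=I$, and $F=\min D$ means $F \in D$. So the new faces of $(I,C)$ are exactly those containing
\begin{equation}
\label{restriction-faces}
R(I,C)=
\begin{cases}
\big(\,I,\ R(C) \cup \{E\}\,\big) & \text{in a flag-to-basis order},\\[2pt]
\big(\,R(I),\ R(C) \cup \{F,E\}\,\big) & \text{in a basis-to-flag order}.
\end{cases}
\end{equation}
By Lemma~\ref{criterion-lemma}, the order is a shelling.
\end{proof}

\section{Proof of Corollary~\ref{homotopy-corollary}}
\label{corollary-section}

A pure shellable complex of dimension $d$ is homotopy equivalent to a wedge of $d$-spheres, one for each {\it homology facet}, that is, each facet $\phi$ with $R(\phi)=\phi$ \cite[Thm.~4.1]{BW}. For a matroid $N$, a shelling of $\cI(N)$ has $T_N(0,1)$ homology facets. If $N$ is loopless of positive rank, a shelling of $\Berg{N}$ has $T_N(1,0)$ of them \cite[\S\S 7.3, 7.4, 7.6]{Bj92}.

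\begin{proof}[Proof of Corollary~\ref{homotopy-corollary}]
The pivot $F$ lies in $C$ but not in $R(C)$. So the first line of \eqref{restriction-faces} equals $(I,C)$ exactly when $F=E$, that is, when $I$ is a basis of $M$.

The second line equals $(I,C)$ exactly when $R(I)=I$ and $R(C)=C \setminus \{F,E\}$. For a given $F$, this leaves $T_{M|_F}(0,1)$ choices of $I$ and $T_{M/F}(1,0)$ choices of $C$. The last count includes $F=E$, where there is one chain and $T_{M/E}=1$.
\end{proof}

\section{Proof of Lemma~\ref{classical-lemma}}
\label{classical-section}

For completeness we recall the lexicographic arguments for the two classical shellings, as in Bj\"orner \cite{Bj80,Bj92}. Nothing in this section is new. Totally order $E$. It suffices to show that whenever $X'<X$ in $\cB(F)$ or $\cC(F)$, there is some $v \in X \setminus X'$ such that $X \setminus \{v\}$ lies in a member earlier than $X$. Indeed, every old face of $X$ then lies in an old face of codimension one.

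\medskip
\noindent
{\sf Bases.} Put $I'<I$ when the least element $e$ of their symmetric difference lies in $I'$. In that case, extend the independent set $(I \cap I') \cup \{e\}$ to a member of $\cB(F)$ using elements of $I$. The result is $(I \setminus \{v\}) \cup \{e\}$ for some $v \in I \setminus I'$. It precedes $I$, since $e<v$.

\medskip
\noindent
{\sf Chains.} Give $C=\{F_0 \subsetneq \cdots \subsetneq F_m\}$ the labels $a_i=\min(F_i \setminus F_{i-1})$. They determine $C$, since $F_0=F$ and $F_i=\overline{F_{i-1} \cup \{a_i\}}$. Order $\cC(F)$ lexicographically by labels, and let $C'<C$. Take $j$ least with $F'_j \neq F_j$, and $k>j$ least with $F'_k=F_k$. Then $a'_j \in F_k \setminus F_{j-1}$, so
$$
\min(a_j,\ldots,a_k)=\min(F_k \setminus F_{j-1}) \leq a'_j<a_j.
$$
Hence $a_i>a_{i+1}$ for some $j \leq i<k$, and $F_i \notin C'$ by the choice of $k$. Replacing $F_i$ by $\overline{F_{i-1} \cup \{a_{i+1}\}}$ keeps the first $i-1$ labels and lowers the $i$th. This gives an earlier maximal chain containing $C \setminus \{F_i\}$. \qed

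\end{document}
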